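\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Symmetry breaking for the H\'enon equation]{Symmetry breaking for the H\'enon equation by Schauder's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the unit ball of $\R^N$, $N\ge3$. Amadori and Gladiali showed that, for $0<\alpha\le1$, the problem
$$
-\Delta u=|x|^{\alpha}u^p\ \text{ in }B,\qquad u>0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B
$$
has an unbounded continuum of nonradial solutions which bifurcates from the radial ones as $p$ varies. We give a short proof that needs no Morse index, blow-up analysis or degree computation. It works for every $\alpha>0$, and the nonradial solutions it produces have $p<\frac{N+2}{N-2}$.
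\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The subject of this note is H\'enon's problem \cite{H}
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-\Delta u=|x|^{\alpha}u^p & \text{ in }B,\\
u>0& \text{ in }B,\\
u=0 & \text{ on }\partial B,
\end{array}\right.
\end{equation}
in the unit ball $B$ of $\R^N$, where $N\ge3$, $\alpha>0$ and $p>1$. Two exponents play a role:
\[
p_S=\frac{N+2}{N-2}\ <\ p_\alpha=\frac{N+2+2\alpha}{N-2}.
\]
The only earlier result on \eqref{P} that we use is the classical one that defines the curve of radial solutions.

\begin{theorem}[Ni \cite{Ni}; Ni and Nussbaum \cite{NN}]\label{tNi}
For each $p\in(1,p_\alpha)$, problem \eqref{P} has exactly one radial solution $u_p\in C^2(\overline B)$.
\end{theorem}

Nonradial solutions have been obtained variationally, for instance in \cite{SSW,Se}, and by bifurcation with respect to $\alpha$ in \cite{FN}. Bifurcation with respect to $p$ was discovered by Amadori and Gladiali \cite{AG}. Fix $\gamma\in(0,1)$, and call $(\bar p,u_{\bar p})$ a \emph{nonradial bifurcation point} if it is a limit in $(1,p_\alpha)\times C^{1,\gamma}_0(\overline B)$ of pairs $(p,u)$ with $u$ a nonradial solution of \eqref{P}. Their main result, \cite[Theorem 1.2]{AG}, says that for $0<\alpha\le1$ there is such a point, and that a continuum of positive solutions, unbounded in $C^{1,\gamma}_0(\overline B)$, bifurcates from it. We prove it in the following slightly stronger form.

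\begin{theorem}\label{tbif}
Let $N\geq3$ and $\alpha>0$. There are an exponent $\bar p\in(1,p_S]\subset(1,p_\alpha)$ and a connected set $\cC\subset(1,p_S)\times C^{1,\gamma}_0(\overline B)$ with these properties.
\begin{itemize}
\item[(i)] For every $(p,u)\in\cC$, the function $u$ is a nonradial, $O(N-1)$-invariant solution of \eqref{P}.
\item[(ii)] The closure of $\cC$ in $(1,p_\alpha)\times C^{1,\gamma}_0(\overline B)$ consists of positive solutions and contains $(\bar p,u_{\bar p})$, which is therefore a nonradial bifurcation point.
\item[(iii)] $\sup\{\|u\|_{C^{1,\gamma}}:(p,u)\in\cC\}=\infty$.
\end{itemize}
\end{theorem}

The proof in \cite{AG} detects the bifurcation through a change in the Morse index of $u_p$. It studies the linearized operator along each spherical harmonic, carries out a blow-up analysis as $p\to1$ and as $p\to p_\alpha$, proves that $u_p$ is analytic in $p$, and ends with a parity refinement of the Rabinowitz alternative. Amadori \cite{A} later obtained $\lceil\alpha/2\rceil$ global branches for every $\alpha>0$, by combining the asymptotics of the Morse index with the fixed point index in cones. Both papers contain information on the linearized problem that our argument does not give.

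We argue in a different way. We normalize solutions by $v(0)=1$ and work with functions that are monotone in the polar angle. We then prolong the range $1<p\le p_S$ at both ends. At the left end we deform the nonlinearity into a constant. At the right end we keep $p=p_S$ and multiply the weight by $e^{\varepsilon x_N}$. An integral identity shows that no monotone solution exists once $\varepsilon>0$. The continuum that starts at the left end thus cannot cross the parameter interval, and so it is unbounded. Since $p_S<p_\alpha$, its radial part is compact. Hence an unbounded nonradial branch has to leave the radial curve.

The separate tools are known. Cones of functions monotone in an angle were used in bifurcation problems by Dancer \cite{D}, and ours is the one that Gladiali \cite{G} uses in an annulus. The integral identity is that of Kazdan and Warner \cite{KW}, written for a conformal vector field tangent to $\partial B$. For radial functions its multiplier reduces to a test function with which Du \cite{Du} recently proved that $u_p$ has Morse index at least $N+1$ when $p_S<p<p_\alpha$. The continuation principle goes back to Leray and Schauder \cite{LS}. The idea of deducing such a principle from Brouwer's or Schauder's theorem alone appears in \cite{SS} and \cite[Remark 2.1]{Am}. What we have not found in the literature is the use of the Kazdan--Warner obstruction to force the bifurcation, in place of the spectral analysis of $u_p$.

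Section \ref{s2} sets up the fixed point problem and shows that its radial solutions form a compact set. Section \ref{s3} treats the two ends of the parameter interval, and Section \ref{s4} contains the proof of Theorem \ref{tbif}. A known lemma of point-set topology is proved in the Appendix.

\section{Preliminaries and radial solutions}\label{s2}

Let $E=C^{1,\gamma}_0(\overline B)$ be the space of $C^{1,\gamma}$ functions that vanish on $\partial B$. Its norm $\|v\|$ dominates $\|v\|_\infty$ and $\|\nabla v\|_\infty$. Let $G$ be the inverse of $-\Delta$ in $B$ with zero boundary values. We use the following standard facts \cite[Chapters 2, 6 and 9]{GT}. The operator $G$ is compact from $C(\overline B)$ to $E$, and it maps H\"older continuous functions into $C^2(\overline B)$. Its kernel is positive and symmetric, and
\[
(Gg)(0)=c_N\int_B\big(|y|^{2-N}-1\big)g(y)\,dy,\qquad c_N>0 .
\]

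Consider the closed convex cone
\[
K=\big\{v\in C(\overline B):\ v\ge0,\ \ v(x)\ge v(y)\text{ whenever }|x|=|y|\text{ and }x_N\ge y_N\big\}.
\]
It contains the nonnegative continuous radial functions, and $e^{\varepsilon x_N}$ for $\varepsilon\ge0$. It is stable under products, and under $v\mapsto f(v)$ when $f\ge0$ is continuous and nondecreasing. Every $v\in K$ is $O(N-1)$-invariant and satisfies $v(-|x|e_N)\le v(x)\le v(|x|e_N)$. In particular,
\begin{equation}\label{even}
\text{if $v\in K$ and $v(x)=v(-x)$ for all $x$, then $v$ is radial.}
\end{equation}

\begin{lemma}\label{cone}
$G(K)\subset K$.
\end{lemma}

\begin{proof}
Let $g\in K$ and $v=Gg\ge0$. Take $x\ne y$ with $|x|=|y|$ and $x_N\ge y_N$. Put $\nu=(x-y)/|x-y|$ and $\sigma z=z-2(z\cdot\nu)\nu$, so that $\nu_N\ge0$, $x\cdot\nu>0$ and $\sigma x=y$. In the half ball $H=\{z\in B:z\cdot\nu>0\}$ we have $z_N\ge(\sigma z)_N$, and hence $-\Delta(v-v\circ\sigma)=g-g\circ\sigma\ge0$. Since $v-v\circ\sigma=0$ on $\partial H$, the weak maximum principle gives $v(x)\ge v(y)$.
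\end{proof}

We now define the prolonged problem. Put $b=p_S+1$ and $I=[0,b]$. For $t\in I$ and $s\ge0$ let
\[
a_t(x)=|x|^\alpha e^{(t-p_S)^+x_N},\qquad
f_t(s)=\begin{cases}1-t+ts&\text{if }0\le t\le1,\\ s^t&\text{if }1\le t\le p_S,\\ s^{p_S}&\text{if }p_S\le t\le b.\end{cases}
\]
For every $M\ge1$ there is $c(M)>0$ such that, for all $t\in I$ and all nonnegative $v\in E$,
\begin{equation}\label{low}
\|v\|_\infty\ge1\ \text{ and }\ \|v\|\le M\quad\Longrightarrow\quad G\big(a_tf_t(v)\big)(0)\ge c(M).
\end{equation}
Indeed, $v\ge\frac12$ on the ball $B'\subset B$ of radius $\frac1{2M}$ centered at a maximum point of $v$, so $a_tf_t(v)\ge e^{-1}2^{-p_S}|x|^\alpha$ there. The integral $\int_{B'}(|y|^{2-N}-1)|y|^\alpha dy$ is a positive continuous function of the center of $B'$, which ranges over a compact set. This gives \eqref{low}.

On the closed convex set $D=\{v\in E\cap K:v(0)=1\}$ define
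\[
\lambda(t,v)=\frac1{G\big(a_tf_t(v)\big)(0)},\qquad T(t,v)=\lambda(t,v)\,G\big(a_tf_t(v)\big).
\]
By Lemma \ref{cone}, estimate \eqref{low} and the compactness of $G$, the map $T:I\times D\to D$ is continuous and takes bounded sets to relatively compact sets. At $t=0$ it is constant: $T(0,v)=v_0:=1-|x|^{2+\alpha}$. Let
\[
\cS=\{(t,v)\in I\times D:\ v=T(t,v)\},\qquad \cR=\{(t,v)\in\cS:\ v\text{ is radial}\}.
\]
Both sets are closed, closed bounded subsets of $\cS$ are compact, and $(0,v_0)\in\cR$. If $(t,v)\in\cS$ and $\lambda=\lambda(t,v)$, then $v\in C^2(\overline B)$ and
\begin{equation}\label{Pt}
-\Delta v=\lambda\,a_tf_t(v)\ \text{ and }\ v>0\ \text{ in }B,\qquad v=0\ \text{ on }\partial B,\qquad v(0)=1 .
\end{equation}

\begin{proposition}\label{radial}
The set $\cR$ is compact.
\end{proposition}

\begin{proof}
Let $(t,v)\in\cR$. By \eqref{Pt} the weight $a_t$ is radial, so $t\le p_S$. Also $v$ is radially decreasing, so $0\le v\le1$. As $v=\lambda G(|x|^\alpha f_t(v))$, it suffices to bound $\lambda$ on $\cR$.

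In this proof we redefine $f_t$ outside $[0,1]$, making it constant on $(-\infty,0]$ and on $[1,\infty)$. It is then Lipschitz on $\R$, uniformly in $t$. The radial initial value problem $-\Delta V=|x|^\alpha f_t(V)$, $V(0)=1$, is the Volterra equation
\[
V(r)=1-\frac1{N-2}\int_0^r s^{1+\alpha}\Big(1-\frac{s^{N-2}}{r^{N-2}}\Big)f_t(V(s))\,ds .
\]
By Picard iteration and Gronwall's lemma, it has a unique solution $V_t$ on every interval $[0,r]$, and $V_t(r)$ is continuous in $t$. Since $f_t\ge0$ and $f_t(1)=1$, the function $V_t$ is strictly decreasing. If $(t,v)\in\cR$ and $\rho=\lambda^{1/(2+\alpha)}$, uniqueness gives $v(x)=V_t(\rho|x|)$, so $V_t(\rho)=0$.

We claim that $V_t$ has a zero for every $t\in[0,p_S]$. For $t>1$ this follows from the last sentence, because $(t,u_t/u_t(0))\in\cR$ by Theorem \ref{tNi}. Let $t\le1$ and suppose that $V_t>0$ everywhere. Then $f_t(V_t)\ge V_t$, so $-\Delta V_t\ge V_t$ in $\R^N\setminus B$. Take a ball in this region so large that its first Dirichlet eigenvalue $\mu$ is less than $1$. Testing with the first eigenfunction $\phi>0$ gives $\int V_t\phi\le\mu\int V_t\phi$, which is false. This proves the claim.

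The relatively open sets $\{t\in[0,p_S]:V_t(n)<0\}$, $n=1,2,\dots$, therefore increase and cover $[0,p_S]$. By compactness one of them is the whole interval. For that $n$ we have $\lambda<n^{2+\alpha}$ on $\cR$.
\end{proof}

\section{Behavior at the ends of the parameter interval}\label{s3}

\subsection{The range $t\le1$}
Here nonradial solutions neither exist nor accumulate.

\begin{proposition}\label{left}
If $(t,v)$ lies in the closure of $\cS\setminus\cR$, then $t>1$.
\end{proposition}

\begin{proof}
Suppose that $(t_n,v_n)\in\cS\setminus\cR$ converges to $(t,v)$ with $t\le1$. We may assume that $t_n<p_S$ and $v_n\le M$ for all $n$. We have $\lambda_n:=\lambda(t_n,v_n)\to\lambda:=\lambda(t,v)$. On $[0,M]$ the function $f_{t_n}$ has Lipschitz constant $L_n=t_nM^{(t_n-1)^+}$, and $L_n\to t$.

By \eqref{even}, the function $v_n(x)-v_n(-x)$ is not identically zero. Divide it by its supremum norm and call the result $w_n$. Then
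\[
w_n=\lambda_nG(|x|^\alpha h_n)\quad\text{with } h_n\in C(\overline B),\ \ |h_n|\le L_n|w_n| .
\]
Since $G$ is compact, a subsequence of $w_n$ converges uniformly to some $w$ with $\|w\|_\infty=1$ and $w(0)=0$. Passing to the limit, and using $f_t(v)\ge tv$, we obtain
\[
|w|\le t\lambda\,G(|x|^\alpha|w|),\qquad v\ge t\lambda\,G(|x|^\alpha v).
\]
The first inequality forces $t>0$. It is then strict near the origin, because its right side is positive at $0$ and $w(0)=0$. Multiplying it by $|x|^\alpha v$ and using the symmetry of $G$, we reach the contradiction
\[
\int_B|x|^\alpha v|w|<t\lambda\int_B|x|^\alpha|w|\,G(|x|^\alpha v)\le\int_B|x|^\alpha v|w| .\qedhere
\]
\end{proof}

\subsection{The range $t\ge p_S$}
This is the step for which the cone $K$ was chosen.

\begin{proposition}\label{right}
If $(t,v)\in\cS$ and $t\ge p_S$, then $t=p_S$ and $v$ is radial.
\end{proposition}

\begin{proof}
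The vector field $Y=\frac{1+|x|^2}2\,e_N-x_Nx$ satisfies
\[
\partial_iY_j+\partial_jY_i=-2x_N\delta_{ij},\qquad Y\cdot x=\frac{1-|x|^2}2\,x_N,\qquad Y_N\ge\frac{1-|x|^2}2 .
\]
In particular $\dv Y=-Nx_N$, and $Y$ is tangent to $\partial B$. Hence the function
\[
\varphi=Y\cdot\nabla v-\frac{N-2}2\,x_Nv\in C^1(\overline B)
\]
vanishes on $\partial B$. With $2^*=p_S+1=\frac{2N}{N-2}$, differentiation gives
\[
\nabla v\cdot\nabla\varphi=\dv\Big(\frac12|\nabla v|^2\,Y-\frac{N-2}4\,v^2e_N\Big),\qquad
v^{p_S}\varphi=\frac1{2^*}\dv\big(v^{2^*}Y\big).
\]
The first of these two fields has zero normal component on $\partial B$. Testing \eqref{Pt} with $\varphi$, and noting that $a_t\in W^{1,1}(B)$, we get
\[
0=\int_B\nabla v\cdot\nabla\varphi=\lambda\int_Ba_tv^{p_S}\varphi=-\frac{\lambda}{2^*}\int_Bv^{2^*}\,Y\cdot\nabla a_t .
\]
Put $\varepsilon=t-p_S\ge0$ and $g=a_tv^{2^*}\in K$. Since $\nabla a_t=a_t\,(\alpha|x|^{-2}x+\varepsilon e_N)$, this identity reads
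\[
\alpha\int_{B\cap\{x_N>0\}}\frac{1-|x|^2}{2|x|^2}\,x_N\big(g(x)-g(-x)\big)\,dx+\varepsilon\int_BY_N\,g\,dx=0 .
\]
The first integrand is nonnegative because $g\in K$, and the second integral is positive. Therefore $\varepsilon=0$ and $g$ is even. Then $v$ is even, and it is radial by \eqref{even}.
\end{proof}

\section{The bifurcation result}\label{s4}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its range is relatively compact.

\begin{proposition}\label{cont}
No subset of $\cS$ that contains $(0,v_0)$ is both compact and open in $\cS$.
\end{proposition}

\begin{proof}
Suppose that $A$ is such a subset, and let $d(t,v)$ be the distance from $(t,v)$ to $A$ in $\R\times E$. Since $A$ is compact and $\cS\setminus A$ is closed, there is $\delta>0$ such that $d\ge\delta$ on $\cS\setminus A$. Put
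\[
\chi=(1-d/\delta)^+,\qquad \eta=\min\{1,(2-d/\delta)^+\},
\]
and define a continuous map of $I\times D$ into itself by
\[
\Phi(t,v)=\big(\,b\,\chi(t,v),\ T(\eta(t,v)\,t,\,v)\,\big).
\]
Outside the bounded set $\{d<2\delta\}$ the map $\Phi$ equals $(0,v_0)$. Its range is therefore relatively compact, and it has a fixed point $(t,v)$.

If $\chi(t,v)=0$, then $t=0$ and $v=T(0,v)=v_0$. Thus $(t,v)\in A$ and $\chi(t,v)=1$, a contradiction. If $\chi(t,v)>0$, then $d(t,v)<\delta$ and $\eta(t,v)=1$. Thus $(t,v)$ lies in $\cS$, and so in $A$. This gives $\chi(t,v)=1$ and $t=b>p_S$, contrary to Proposition \ref{right}.
\end{proof}

The next lemma is a known fact of point-set topology, see \cite{Al,FP}. The Appendix recalls its proof.

\begin{lemma}\label{top}
Let $Z$ be a metric space whose closed bounded subsets are compact, and let $Z_0\subset Z$ be compact. If no compact open subset of $Z$ contains $Z_0$, then $Z\setminus Z_0$ contains an unbounded connected set whose closure meets $Z_0$.
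\end{lemma}

\begin{proof}[Proof of Theorem \ref{tbif}]
By Propositions \ref{radial} and \ref{cont}, Lemma \ref{top} applies to $Z=\cS$ and $Z_0=\cR$. It gives an unbounded connected set $\Gamma\subset\cS\setminus\cR$ and a point $(\bar p,\bar v)\in\overline\Gamma\cap\cR$. By Propositions \ref{left} and \ref{right}, we have $1<t\le p_S$ on $\overline\Gamma$ and $t<p_S$ on $\Gamma$. The map
\[
\Psi(p,v)=(p,u),\qquad u=\lambda(p,v)^{\frac1{p-1}}\,v,
\]
is therefore defined and continuous on $\overline\Gamma$. By \eqref{Pt}, the function $u$ solves \eqref{P}, and $v=u/u(0)$. The set $\cC=\Psi(\Gamma)$ is connected, lies in $(1,p_S)\times E$, and satisfies (i).

The closure of $\cC$ contains $\Psi(\bar p,\bar v)$, which equals $(\bar p,u_{\bar p})$ because $\bar v$ is radial. Every $(p,u)\in\cC$ satisfies
\begin{equation}\label{fin}
u\ge0,\qquad u=G(|x|^\alpha u^p),\qquad \|u\|_\infty\ge1,
\end{equation}
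where the last inequality follows from $0<\|u\|_\infty\le\|u\|_\infty^p\,\|G1\|_\infty$ and $\|G1\|_\infty=\frac1{2N}$. The properties \eqref{fin} pass to the closure of $\cC$, and they imply that $u$ is a positive solution. This proves (ii).

Finally, suppose that $\|u\|\le M$ on $\cC$. Then \eqref{fin} and \eqref{low} give $u(0)\ge c(M)$. Hence $\|v\|\le M/c(M)$ on $\Gamma$, although $\Gamma$ is unbounded and $I$ is bounded. This contradiction proves (iii).
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{top}]
Let $Z^*=Z\cup\{\infty\}$ be the one-point compactification of $Z$, a compact Hausdorff space. Consider the closed sets $F\subset Z^*$ that contain $Z_0\cup\{\infty\}$. Say that $F$ \emph{splits} if it is the union of two disjoint closed sets, the first containing $Z_0$ and the second containing $\infty$. By hypothesis $Z^*$ does not split.

If the intersection of a chain of such sets splits, its two pieces have disjoint open neighborhoods. By compactness their union contains a member of the chain, and that member splits too. Zorn's lemma thus gives a minimal $F$ that does not split. Put $\Gamma=F\setminus(Z_0\cup\{\infty\})$. The closure of $\Gamma$ in $Z^*$ meets $Z_0$ and contains $\infty$, for otherwise $Z_0$ or $\{\infty\}$ would be open and closed in $F$. In particular $\Gamma$ is unbounded.

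Suppose that $\Gamma$ is the union of two disjoint, nonempty, relatively open sets $\Gamma_1$ and $\Gamma_2$. By minimality each closed set $F\setminus\Gamma_i$ splits, say into $A_i\supset Z_0$ and $A_i'\ni\infty$. The sets $F\setminus\Gamma_1$ and $F\setminus\Gamma_2$ cover $F$ and have only $Z_0\cup\{\infty\}$ in common. So $A_1\cup A_2$ and $A_1'\cup A_2'$ are disjoint and split $F$, a contradiction. Hence $\Gamma$ is connected.
\end{proof}

\end{document}
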